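\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\OO}{\mathcal O}
\newcommand{\cS}{\mathscr S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\fS}{\mathfrak S}
\newcommand{\be}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\irr}{\mathrm{irr}}
\allowdisplaybreaks[2]

\title[Poles of twisted Shintani zeta functions]{The Polar Divisor of Eisenstein Series Twisted Shintani Zeta Functions over Number Fields}
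\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We determine the polar divisor of the Shintani zeta integral twisted by a family of Eisenstein series over a number field, on the whole $s$-plane. It consists of at most eight explicit lines and the zeros of one Hecke $L$-function. This gives the optimal half-plane of holomorphy for the family. We also treat cuspidal twists, and continue the contribution of the irreducible forms to the whole plane.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and main theorem}\label{sec:intro}

Lee and Takloo-Bighash \cite{LT2} twisted the zeta integral of Shintani \cite{Shintani} and Wright \cite{Wright} by an Eisenstein series $E_\tau$ over a number field, and continued it meromorphically in $(s,\tau)$. For a general test function, their main theorem lists the possible poles in the half-plane $\Re s>1/2+|\Re\tau|$. It reaches the whole plane when the test function vanishes on the singular set. Otherwise their formula contains four rational terms, some local integrals and a quotient of $L$-functions, each of which may contribute poles further to the left. Which of these poles survive is not decided there. The same question is open for cuspidal twists in \cite{LT1}, whose authors offer no conjecture for the location of the poles. The earlier results over $\mathbb Q$ are due to Hough \cite{Hough} and Hough--Lee \cite{HL}.

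We answer this question. We give an explicit denominator that is valid on the whole plane and at every regular spectral parameter, and we show that no factor of it can be removed. The poles of the rational terms and of the local integrals cancel. The zeros of the Hecke $L$-function in the denominator give genuine poles, so the integral has infinitely many poles in general.

\subsection{Binary cubic forms and the zeta integral}
Let $k$ be a number field of degree $n$ with adele ring $\A$, and let $G=\GL_2$. Denote by $P_d$ the space of binary forms of degree $d$ in $X,Y$, with the action $(g\cdot f)(X,Y)=f((X,Y)g)$. Let $V$ be $P_3$ with the twisted action $gx=(\det g)^{-1}g\cdot x$. Let $S\subset V$ be the set of forms of discriminant zero, and $V'=V\setminus S$.

We keep the conventions of \cite{LT2}. Thus $U=\prod_vU_v$ is the standard maximal compact subgroup of $G_\A$,
\[
 n(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix},\qquad
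 n^+(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad
 a(t_1,t_2)=\begin{pmatrix}t_1&0\\0&t_2\end{pmatrix},
\]
and $B\supset N=\{n(c)\}$ is the lower triangular subgroup. For $z>0$, the idele $\underline z$ has components $z^{1/n}$ at the infinite places and $1$ elsewhere. A Hecke character $\xi$ is \emph{normalized} if it is trivial on all $\underline z$; it is then unitary. Put $\delta(\xi)=1$ if $\xi=1$, and $\delta(\xi)=0$ otherwise.

For $\Phi\in\cS(V_\A)$ and an automorphic form $\varphi$ with central character $\omega$, the zeta integral is defined for large $\Re s$ by
\begin{equation}\label{eq:Z}
 Z(s,\Phi,\varphi)=\int_{G_\A/G_k}|\det g|^s\varphi(g^{-1})\sum_{x\in V'_k}\Phi(gx)\,dg.
\end{equation}
We assume that $\omega$ is normalized. Any other unitary central character only translates $s$ vertically \cite[Lemma~1.1]{LT2}.

\subsection{The Eisenstein family and the main theorem}
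Fix normalized Hecke characters $\eta_1,\eta_2$, and put
\[
 \omega=\eta_1\eta_2,\qquad \eta_+=\eta_2,\qquad \eta_-=\eta_1.
\]
Let $f_\tau$ be a nonzero smooth $U$-finite section whose restriction to $U$ does not depend on $\tau$, with
\[
 f_\tau(a(t_1,t_2)n(c)h)=\eta_1(t_1)\eta_2(t_2)|t_2/t_1|^{1/2+\tau}f_\tau(h).
\]
Let $E_\tau(h)=\sum_{\gamma\in B_k\backslash G_k}f_\tau(\gamma h)$, continued meromorphically. Let $\Omega\subset\C$ be the set of \emph{regular} parameters, at which $E_\tau$ is holomorphic.

Fix a nontrivial character $\psi$ of $\A/k$. Let $\Sigma$ be a finite set of places that contains the infinite places, those where $\psi$ ramifies, and those where $f_\tau$ is not $U_v$-invariant. Let $\cS_\Sigma$ be the space of test functions $\Phi_\Sigma\otimes\bigotimes_{v\notin\Sigma}\one_{V(\OO_v)}$. Every $\Phi\in\cS(V_\A)$ lies in $\cS_\Sigma$ for some $\Sigma$.

The denominator is the product of the entire function
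\[
 \cL(s)=(4s-1)^{\delta(\omega^2)}L^\Sigma(4s,\omega^{-2})
\]
and the polynomial
\begin{equation}\label{eq:D}
\begin{split}
 D(s,\tau)=\prod_{\epsilon=\pm}
 &\bigl[(s-\tfrac52-\epsilon\tau)(s-\tfrac12-\epsilon\tau)\bigr]^{\delta(\eta_\epsilon)}\\
 &\times\bigl[(s-\tfrac{11}6-\tfrac{\epsilon\tau}3)(s-\tfrac12-\tfrac{\epsilon\tau}3)\bigr]^{\delta(\omega\eta_\epsilon)}.
\end{split}
\end{equation}
We also need the numerator of the Euler quotient of \cite{LT2},
\begin{equation}\label{eq:Q}
 Q^\Sigma(s,\tau)=\prod_{\epsilon=\pm}
 L^\Sigma\bigl(3s-\tfrac12-\epsilon\tau,(\omega\eta_\epsilon)^{-1}\bigr)\,
 L^\Sigma\bigl(s+\tfrac12-\epsilon\tau,\eta_\epsilon^{-1}\bigr).
\end{equation}
We write $Q(s,\tau)$ for the same product of completed $L$-functions.

\begin{theorem}\label{thm:main}
\leavevmode
\begin{enumerate}[\upshape(i)]
\item For every $\Phi\in\cS_\Sigma$, the function
\[
 Z^*(s,\tau)=D(s,\tau)\,\cL(s)\,Z(s,\Phi,E_\tau)
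\]
is holomorphic on $\C\times\Omega$. For each $\tau\in\Omega$ it decreases rapidly in vertical strips.
\item For every $\tau$ outside a countable set, there is a $\Phi\in\cS_\Sigma$ such that $Z^*(\cdot,\tau)$ vanishes at no zero of $D(\cdot,\tau)\cL$. For such a $\Phi$, the polar divisor of $Z$ on $\C\times\Omega$ equals the zero divisor of $D\cL$, with multiplicities.
\item Let $\tau\in\Omega$ be any parameter at which $E_\tau$ does not factor through the determinant; this excludes at most $\tau=0$ and $\tau=-1/2$. Let $s_0$ differ from
\begin{equation}\label{eq:eight}
 \tfrac52\pm\tau,\qquad\tfrac{11}6\pm\tfrac\tau3,\qquad
 -\tfrac12\pm\tau,\qquad\tfrac16\pm\tfrac\tau3.
\end{equation}
Then the largest order of pole of $Z(s,\Phi,E_\tau)$ at $s_0$, over $\Phi\in\cS_\Sigma$, lies between the orders of pole at $s_0$ of
\[
 \frac{Q^\Sigma(s,\tau)}{L^\Sigma(4s,\omega^{-2})}
 \qquad\text{and}\qquad
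 \frac{Q(s,\tau)}{L^\Sigma(4s,\omega^{-2})}.
\]
These two orders agree unless a local factor of $Q$ at a place of $\Sigma$ has a pole at $s_0$.
\item For every $\tau$ as in \textup{(iii)}, there is a $\Phi\in\cS_\Sigma$ such that $Z(s,\Phi,E_\tau)$ has $\gg T\log T$ poles, counted with multiplicity, in the region $0<\Re s<1/4$, $|\Im s|\le T$, as $T\to\infty$.
\end{enumerate}
\end{theorem}

The character condition in \cite[Theorem~1.2]{LT2} says that $D=1$. Under that condition, holomorphy is proved there for
\[
 \Re s>\max\{1/4,\ (1/2+|\Re\tau|)/3,\ |\Re\tau|-1/2\}.
\]
Theorem~\ref{thm:main} replaces this bound by the optimal one for the family. Let $\Theta\in[1/2,1]$ be the supremum of the real parts of the zeros of $L(w,\omega^{-2})$. Let $b(\tau)$ be the infimum of the numbers $b$ such that $D(s,\tau)Z(s,\Phi,E_\tau)$ is holomorphic in $\Re s>b$ for all $\Phi\in\cS(V_\A)$.

\begin{corollary}\label{cor:halfplane}
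One has $b(\tau)\le\Theta/4$ for every $\tau\in\Omega$, with equality outside a countable set. In particular, $L(w,\omega^{-2})$ satisfies the Riemann hypothesis if and only if $b(\tau)\le1/8$ for all $\tau\in i\R$. If it does, then $b(\tau)=1/8$ for every $\tau$ as in Theorem~\ref{thm:main}\textup{(iii)}.
\end{corollary}

When $\omega$ has finite order, the recent preprints \cite{QRH} (for $k=\mathbb Q$) and \cite{Liu} (for all $k$) give $\Theta\le7/8$, and hence $b(\tau)\le7/32$. Our proofs do not use them.

The argument also applies to cusp forms. In \cite{LT1}, holomorphy is obtained for $\Re s>\max\{13/64,\Theta/4\}$, and for $\Re s>1/6$ under the Ramanujan and Riemann hypotheses together.

\begin{theorem}\label{thm:cusp}
Let $\varphi\ne0$ be a smooth $U$-finite vector in an irreducible cuspidal representation $\pi$ with normalized central character $\omega$. Define $\Sigma$ with $\varphi$ in place of $f_\tau$. Then $\cL(s)Z(s,\Phi,\varphi)$ is entire for every $\Phi\in\cS_\Sigma$, so that $Z$ is holomorphic for $\Re s>\Theta/4$. For a suitable $\Phi\in\cS_\Sigma$, it has $\gg T\log T$ poles, counted with multiplicity, in $0<\Re s\le1/8$, $|\Im s|\le T$.
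\end{theorem}

Finally, let $Z^\irr$ be \eqref{eq:Z} with the sum restricted to the forms that are irreducible over $k$. Without a twist, this integral is known to continue to the whole plane \cite{Taniguchi}. For the spherical Eisenstein twist over $\mathbb Q$, Hough and Lee \cite[Theorem~2]{HL} continued the corresponding Dirichlet series to $\Re s>3/2$, in the present normalization, and found the poles $11/6\pm\tau/3$.

\begin{theorem}\label{thm:irr}
For $\Phi\in\cS_\Sigma$, the function $Z^\irr(s,\Phi,E_\tau)$ is meromorphic on $\C\times\Omega$. Its poles lie on the following lines:
\begin{enumerate}[\upshape(a)]
\item $s=c+\epsilon\tau/3$, where $c\in\{\frac{11}6,\frac76,\frac56,\frac16\}$ and $\omega\eta_\epsilon=1$;
\item $s=s_0$, where $s_0$ is a zero of $L^\Sigma(2s,\omega^{-1})L^\Sigma(6s,\omega^{-3})$, or where $\omega=1$ and $s_0\in\{0,1\}$.
\end{enumerate}
The poles in \textup{(a)} are at most simple, and each occurs for some $\Phi$. For a cusp form $\varphi$ as in Theorem~\ref{thm:cusp}, $Z^\irr(s,\Phi,\varphi)$ is meromorphic on $\C$ and has poles only at points of type \textup{(b)}.
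\end{theorem}

\subsection{Structure of proof and relation to \cite{LT2}}
In \cite{LT2} the cusp is regularized at a fixed radius, and the radius is integrated last. We integrate over the centre first. This produces a kernel $K(g,s)$ that depends on $\varphi$ only through $\omega$, and the cancellations between poles already take place in $K$.

Section~\ref{sec:prelim} fixes measures and recalls Zagier's finite part \cite{Zagier}. Section~\ref{sec:epstein} expands Epstein integrals in the cusp, by an adelic form of the method of Selberg--Chowla \cite{SC} and Terras \cite{Terras}. Section~\ref{sec:kernel} writes $K$ in terms of such integrals by factoring cubic forms. The use of Gauss's lemma there is familiar from the counting of reducible polynomials, as in \cite{MaV}. Section~\ref{sec:pairing} pairs the kernel with $\varphi$ and proves Theorem~\ref{thm:main}(i). Section~\ref{sec:whittaker} proves (iii); the Whittaker unfolding and the Euler product used there are those of \cite{LT1,LT2}, which build on \cite{Hough}. Section~\ref{sec:existence} shows that the poles occur. Section~\ref{sec:exceptional} treats exceptional parameters and states what is left undetermined.

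\subsection{The modular case}
The mechanism can be seen over $\mathbb Q$ with $\omega=1$. Suppose that the finite components of $\Phi$ are standard, and that the real component equals $p(|x(1,i)|)$ on $S$, with $p\in C_c^\infty(\R_{>0})$. A nonzero singular integral cubic is $m\ell_1^2\ell_2$, with $m\ge1$ and $\ell_1,\ell_2$ primitive linear forms, uniquely up to the sign of $\ell_1$. After integration over the centre, the singular forms therefore contribute an entire function of $s$ times
\[
 \zeta(2s)\,E(z,2s)\,E(z,s),
\]
where $E(z,w)$ is the uncompleted Eisenstein series for $\mathrm{SL}_2(\mathbb Z)$. The factor $\zeta(2s)$ removes the poles of $E(z,s)$ at the zeros of $\zeta(2s)$. Nothing removes the poles of $E(z,2s)$ at the zeros of $\zeta(4s)$.

In the cusp this product involves the powers $y^{3s}$, $y^{1+s}$, $y^{1-s}$ and $y^{2-3s}$. The sum over all nonzero cubics involves $y^{3s}$, $y^{1+s}$, $y^{3-s}$ and $y^{6-3s}$. The first two powers cancel in the difference. The remaining four, integrated against $y^{1/2\pm\tau}\,dy/y^2$, give the eight factors of $D$.

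\section{Measures, reduction theory and finite parts}\label{sec:prelim}

\subsection{Measures and reduction theory}
Additive measures are self-dual for $\psi$, and $\OO_v^\times$ has multiplicative volume one. Let $C$ be the volume of $\A^1/k^\times$ for the decomposition $d^\times(\underline zt)=(dz/z)\,d^\times t$. As in \cite{LT2}, we take $dg=\frac12du\,dc\,d^\times t_1d^\times t_2$ for $g=un(c)a(t_1,t_2)$, where $U$ has volume one. Modulo the centre we use the coordinates
\begin{equation}\label{eq:coords}
 g=u\,a(y,1)\,n(c),\qquad d\dot g=\tfrac12|y|^{-1}du\,d^\times y\,dc.
\end{equation}
An integral over a range of $|y|$ is taken on $G_\A/\A^\times B_k$, with $y\in\A^\times/k^\times$ and $c\in\A/k$. The \emph{$N$-average} of a function is its integral over $c$.

Put $[G]=G_\A/\A^\times G_k$. For $T\ge1$, the region $|y|>T$ maps injectively into $[G]$, and its complement $\cF_T$ is relatively compact \cite[\S2.3 and \S4]{LT2}. A Siegel set $\fS$ consists of the elements \eqref{eq:coords} with $y=\underline\varrho\,y_1$ and $\varrho\ge\varrho_0$, where $y_1\in\A^1$ and $c$ lie in fixed compact sets of representatives. Any $\varrho_0>0$ is allowed, and $\fS$ covers $[G]$ when $\varrho_0$ is small. A function is \emph{rapidly decreasing} if it is $O(|y|^{-M})$ on $\fS$ for every $M$. We write $\sigma=\Re s$.

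\subsection{The twisting form}
From now on, $\varphi$ is either $E_\tau$ with $\tau\in\Omega$, or a cusp form as in Theorem~\ref{thm:cusp}. We use the following standard facts, which are recorded in \cite[\S\S3, 6, 7]{LT2} and \cite[\S3]{LT1}.

Put $\check\varphi(g)=\varphi(g^{-1})$, and write $\check\varphi=\varphi_{\rm c}+\varphi_{\rm n}$, where $\varphi_{\rm c}$ is the $N$-average. Then
\begin{equation}\label{eq:ct}
 \varphi_{\rm c}(g)=\sum_{\epsilon=\pm}(\omega^{-1}\eta_\epsilon)(y)\,|y|^{1/2+\epsilon\tau}c_\epsilon(\tau,u).
\end{equation}
Here $c_+(\tau,u)=f_\tau(u^{-1})$, and $c_-$ is obtained in the same way from the image of $f_\tau$ under the intertwining operator. Both are holomorphic on $\Omega$, and $c_-(\tau,\cdot)\ne0$ outside a countable set of $\tau$. The function $\varphi_{\rm n}$ is rapidly decreasing, locally uniformly in $\tau$. For a cusp form we set $c_\pm=0$ and omit $\tau$.

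The Whittaker function $W(h)=\int_{\A/k}\varphi(n(c)h)\psi(c)\,dc$ has moderate growth, satisfies $W(n(c)h)=\psi(-c)W(h)$, and gives
\begin{equation}\label{eq:fourier}
 \varphi_{\rm n}(g)=\sum_{\alpha\in k^\times}W\bigl(a(\alpha,1)^{-1}g^{-1}\bigr).
\end{equation}
For large $\sigma$,
\begin{equation}\label{eq:Wconv}
 \int_U\int_{\A^\times}|W(a(1,t)u)|\,|t|^\sigma\,d^\times t\,du<\infty.
\end{equation}
Moreover, $W$ is the product of its restriction $W_\Sigma$ to $G_\Sigma=\prod_{v\in\Sigma}G(k_v)$ and the normalized spherical Whittaker functions at the other places.

If $W_\Sigma=0$, then $\varphi$ is left invariant under $N_\A$ and $G_k$, hence under $\mathrm{SL}_2(\A)$, and it factors through the determinant. A form that factors through the determinant is unchanged by $y\mapsto\underline\varrho\,y$. For $E_\tau$, formula \eqref{eq:ct} and $c_+\ne0$ then force $\tau\in\{0,-1/2\}$.

\subsection{Finite parts}
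We say that a function $F$ on $[G]$ has \emph{finite part} $c$ if, as $T\to\infty$,
\[
 \int_{\cF_T}F=c+\sum_{\lambda\ne0}T^\lambda p_\lambda(\log T)+o(1),
\]
where the sum is finite and the $p_\lambda$ are polynomials. The number $c$ is unique, because a suitable difference operator in $\log T$ annihilates the sum but not the constants. If $F$ is integrable, $c$ is its integral. The next lemma is Zagier's unfolding \cite{Zagier}; compare \cite[Proposition~4.7]{LT2}.

\begin{lemma}\label{lem:unfold}
Let $h$ on $G_\A/B_k$ and $F$ on $G_\A/G_k$ be continuous, with mutually inverse central characters. Suppose that $Ph(g)=\sum_{\gamma\in G_k/B_k}h(g\gamma)$ converges absolutely and locally uniformly, and that $|F(g)|\sum_{\gamma\ne B_k}|h(g\gamma)|$ is integrable over $|y|>1$. Then $Fh$ is integrable over $|y|\le T$, and
\[
 \int_{\cF_T}F\cdot Ph=\int_{|y|\le T}Fh+o(1).
\]
\end{lemma}
\begin{proof}
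Let $h_T=h\one_{|y|\le T}$. Then $Ph_T=Ph$ on $\cF_T$, and $Ph_T=Ph-h$ on $|y|>T$. Unfolding, first with absolute values, gives
\[
 \int_{|y|\le T}Fh=\int_{\cF_T}F\cdot Ph+\int_{|y|>T}F\cdot(Ph-h).
\]
The last integral tends to zero by hypothesis.
\end{proof}

\section{Epstein integrals in the cusp}\label{sec:epstein}

Let $d\ge0$, $\Psi\in\cS(P_d(\A))$ and $\xi=\xi_0|\cdot|^w$, with $\xi_0$ normalized. Put $\Psi^g(f)=\Psi(g\cdot f)$ and
\[
 \cE(g,\Psi,\xi)=\int_{\A^\times/k^\times}\xi(t)\sum_{0\ne f\in P_d(k)}\Psi^g(tf)\,d^\times t.
\]
We call this an Epstein integral of degree $d$. By Tate's argument (\cite{Tate}, \cite[\S4]{JS}), it converges absolutely for $\Re w>d+1$ and continues meromorphically. It is entire if $\xi_0\ne1$. If $\xi_0=1$, it has at most simple poles at $w=0$ and $w=d+1$, with respective residues
\begin{equation}\label{eq:tate-res}
 -C\Psi(0),\qquad C|\det g|^{-d(d+1)/2}\int_{P_d(\A)}\Psi.
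\end{equation}

For $0\le m\le d$, let $\cE^{(m)}$ be the part of $\cE$ coming from the forms with $\deg_Xf=m$. This set of forms is stable under $B_k$. Put $\mathsf e_i=X^iY^{d-i}$ and
\[
 T_m(\Psi,\xi)=\int_{\A^\times}\int_{\A^m}\Psi\Bigl(t\mathsf e_m+\sum_{i<m}b_i\mathsf e_i\Bigr)\xi(t)|t|^{-m}\,db\,d^\times t.
\]
This is a Tate integral, with at most simple poles at $w=m$ and $w=m+1$. Away from these points it is bounded in vertical strips by a continuous seminorm of $\Psi$. Throughout, seminorms refer to a fixed support and level at the finite places.

The matrix $n(c)$ acts on the basis $\mathsf e_i$ unipotently, lowering indices, and $a(y,1)$ multiplies $\mathsf e_i$ by $y^i$. Hence, in the coordinates \eqref{eq:coords},
\begin{equation}\label{eq:Tm}
 T_m(\Psi^g,\xi)=\xi(y)^{-m}|y|^{m(m+1)/2}\,T_m(\Psi^u,\xi).
\end{equation}

\begin{lemma}\label{lem:epstein}
The difference $R_m=\cE^{(m)}(g,\Psi,\xi)-T_m(\Psi^g,\xi)$ is entire in $w$. For every $M$ and every vertical strip, there is a continuous seminorm $p$ such that $|R_m|\le p(\Psi)|y|^{-M}$ for $g\in\fS$ and $w$ in the strip. Moreover $R_0=0$, and the $N$-average of $R_1$ is zero.
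\end{lemma}
\begin{proof}
Write $f=\alpha\mathsf e_m+f'$ with $\alpha\in k^\times$ and $f'\in k^m$, and apply Poisson summation in $f'$. For $\Re w>d+1$, the zero frequency unfolds to $T_m(\Psi^g,\xi)$. This proves the lemma for $m=0$.

Let $m\ge1$. Restrict $\Psi^u$ to the span of $\mathsf e_0,\dots,\mathsf e_m$, and let $\widetilde\Psi$ be its Fourier transform in the coordinates of index less than $m$. Let $J$ be the matrix of $a(y,1)n(c)$ on those coordinates. The frequency $\beta\in k^m\setminus\{0\}$ contributes
\begin{equation}\label{eq:freq}
 |t|^{-m}|y|^{-m(m-1)/2}\,\widetilde\Psi\bigl(ty^m\alpha,\ t^{-1}\,{}^tJ^{-1}\beta\bigr)
\end{equation}
times a phase depending on $\alpha,\beta,c$. When $m=1$, the expression \eqref{eq:freq} does not involve $c$ and the phase is $\psi(\pm\alpha\beta c)$. This gives the assertion on the $N$-average.

Write $t=\underline zt_1$, with $t_1$ in a compact subset of $\A^1$, and put $|y|=\varrho$. The finite places confine $\alpha$ and $\beta$ to fixed lattices. At infinity, the two arguments in \eqref{eq:freq} have Euclidean norms
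\[
 \gg(z\varrho^m)^{1/n}\|\alpha\|\qquad\text{and}\qquad\gg(z\varrho^{m-1})^{-1/n}\|\beta\|.
\]
Put $z=z_1\varrho^{1/2-m}$. For all $M_1,M_2>m$, the sum of $|\widetilde\Psi|$ over nonzero $\alpha$ and $\beta$ is therefore at most
\[
 p(\Psi)(z\varrho^m)^{-M_1}(z\varrho^{m-1})^{M_2}=p(\Psi)\,z_1^{M_2-M_1}\varrho^{-(M_1+M_2)/2}.
\]
For $w$ in a strip, the other factors of the integrand have absolute values that are powers of $z_1$ and $\varrho$ with bounded exponents. Take $M_1$ and $M_2$ large, with $M_2-M_1$ large and positive for $z_1\le1$, and large and negative for $z_1\ge1$. The integral over $z_1$ then converges uniformly on the strip and satisfies the stated bound.
\end{proof}

We need several variables. For $\Psi\in\cS(\prod_iP_{d_i}(\A))$ and quasi-characters $\xi_i$ with exponents $w_i$, put
\[
 \cE(g,\Psi,(\xi_i))=\int_{\prod_i\A^\times/k^\times}\prod_i\xi_i(t_i)
 \sum_{\text{all }f_i\ne0}\Psi\bigl((t_i\,g\cdot f_i)_i\bigr)\prod_id^\times t_i.
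\]
This converges absolutely when $\Re w_i>d_i+1$ for all $i$. It is the tensor product of the tempered distributions $\cE(g,\cdot,\xi_i)$, evaluated at $\Psi$.

Bounds multiply under this tensor product. Indeed, each distribution is bounded by a constant times a weighted supremum of finitely many derivatives. Applying the distributions one variable at a time bounds their tensor product by the product of the constants times a seminorm of the same kind. Holomorphic dependence on parameters is preserved, since product functions are dense.

Thus $\cE(g,\Psi,(\xi_i))$ is meromorphic in $(w_i)$. It has at most simple poles along $w_i=0$ and $w_i=d_i+1$, and the residues are obtained by replacing the $i$th factor by \eqref{eq:tate-res}. Its expansion in the cusp is the product of the expansions given by Lemma~\ref{lem:epstein}.

\section{Factorization of the kernel}\label{sec:kernel}

Put $\chi=\omega^{-1}|\cdot|^{2s}$ and fix $\Phi\in\cS_\Sigma$. Let $\be=(e_1,\dots,e_r)$ be one of the tuples $\emptyset$, $(1)$, $(2)$, $(3)$, $(1,1)$, and put $d=3-\sum e_i$. For $0\ne x\in V_k$, let $\nu_\be(x)$ be the number of tuples $(\ell_1,\dots,\ell_r)$ of rational linear forms, each taken up to scalars, such that $\ell_1^{e_1}\cdots\ell_r^{e_r}$ divides $x$. In particular $\nu_\emptyset=1$. Define
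\[
 K_\be(g,s)=|\det g|^s\int_{\A^\times/k^\times}\chi(t)\sum_{0\ne x\in V_k}\nu_\be(x)\Phi(tgx)\,d^\times t\qquad(\sigma>2).
\]
The values of $\nu_\be$ on the five factorization types over $k$ are as follows.
\[
\begin{array}{c|ccccc}
 &\text{irreducible}&\text{linear}\times\text{quadratic}&\ell_1\ell_2\ell_3&\ell_1^2\ell_2&\ell^3\\\hline
 \nu_1&0&1&3&2&1\\
 \nu_{1,1}&0&0&6&3&1\\
 \nu_2&0&0&0&1&1\\
 \nu_3&0&0&0&0&1
\end{array}
\]
So $1-\nu_2$ detects the nonsingular forms, and $1-\nu_1+\frac13(\nu_{1,1}-\nu_3)$ detects the irreducible forms. We therefore put
\begin{equation}\label{eq:K}
 K=K_\emptyset-K_2,\qquad K^\irr=K_\emptyset-K_1+\tfrac13(K_{1,1}-K_3).
\end{equation}

For $v\in\Sigma$, choose $\kappa_v\in C_c^\infty(P_1(k_v)\setminus\{0\})$ that is nonnegative, depends only on the $U_v$-invariant norm, is positive at $X$ and $Y$, and satisfies $\int_{k_v^\times}\kappa_v(t\ell)\,d^\times t=1$ for $\ell\ne0$. Put $\kappa=\prod_{v\in\Sigma}\kappa_v$. Let $\Psi_\be$ be the function on $P_1(\A)^r\times P_d(\A)$ whose component at $\Sigma$ is
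\[
 \kappa(\ell_1)\cdots\kappa(\ell_r)\,\Phi_\Sigma(\ell_1^{e_1}\cdots\ell_r^{e_r}f),
\]
and whose other components are the characteristic functions of the integral points. On the support of the $\kappa(\ell_i)$, the product form has norm comparable to that of $f$ at each place of $\Sigma$. Hence $\Psi_\be$ is a Schwartz--Bruhat function. It depends continuously on $\Phi$ and does not depend on $s$.

\begin{proposition}\label{prop:factor}
Put $L_\be(s)=\prod_{i=1}^rL^\Sigma(2e_is,\omega^{-e_i})$ and $K_\be^*=L_\be K_\be$. For $\sigma>2$,
\begin{equation}\label{eq:factor}
 K_\be^*(g,s)=\omega(\det g)^{-1}|\det g|^{3s}\,\cE\bigl(g,\Psi_\be,(\chi^{e_1},\dots,\chi^{e_r},\chi)\bigr).
\end{equation}
\end{proposition}
\begin{proof}
Substitute $t\mapsto t\det g$ in $K_\be$. This replaces $gx$ by $g\cdot x$ and produces the factor in front of \eqref{eq:factor}. Both sides then unfold to sums over tuples $(\ell_1,\dots,\ell_r,f)$ of nonzero rational forms, each taken up to scalars. Fix a tuple, replace its entries by their images under $g$, and put $x=\ell_1^{e_1}\cdots\ell_r^{e_r}f$. We must show that
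\begin{multline*}
 \int_{(\A^\times)^{r+1}}\Psi_\be(t_1\ell_1,\dots,t_r\ell_r,tf)\,\chi(t_1^{e_1}\cdots t_r^{e_r}t)\,d^\times t\prod_id^\times t_i\\
 =L_\be(s)\int_{\A^\times}\Phi(tx)\chi(t)\,d^\times t.
\end{multline*}
At $\Sigma$, substitute $t\mapsto t\prod t_i^{-e_i}$. Each integral over $t_i$ is then equal to one, so the two integrals over $\Sigma$ agree.

Let $v\notin\Sigma$, and let $c(f)\in k_v^\times$ generate the ideal of coefficients of $f$. The local factor on the left is
\[
 \chi_v\Bigl(c(f)\prod_ic(\ell_i)^{e_i}\Bigr)^{-1}L_v(2s,\omega^{-1})\prod_iL_v(2e_is,\omega^{-e_i}).
\]
The local factor of the integral on the right is $\chi_v(c(x))^{-1}L_v(2s,\omega^{-1})$. The identity now follows from Gauss's lemma.
\end{proof}

By Section~\ref{sec:epstein}, $K_\be^*$ is meromorphic in $s$ and has an expansion
\begin{equation}\label{eq:expansion}
\begin{gathered}
 K_\be^*(g,s)=\sum_{(m,j)}A^\be_{m,j}(g,s)+R^\be(g,s),\\
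 A^\be_{m,j}(g,s)=\omega(y)^{m-1}|y|^{(3-2m)s+j}A^\be_{m,j}(u,s).
\end{gathered}
\end{equation}
All terms are right $B_k$-invariant and have central character $\omega$. By \eqref{eq:Tm}, the product $T_{m_1}\otimes\dots\otimes T_{m_r}\otimes T_{m'}$, with $m_i\in\{0,1\}$ and $0\le m'\le d$, contributes to the pair
\[
 m=\sum_ie_im_i+m',\qquad j=\sum_im_i+\tfrac12m'(m'+1).
\]
The pairs that occur are the following.
\begin{equation}\label{eq:table}
\begin{array}{c|llll}
 \be&m=0&m=1&m=2&m=3\\\hline
 \emptyset&(0,0)&(1,1)&(2,3)&(3,6)\\
 (2)&(0,0)&(1,1)&(2,1)&(3,2)\\
 (1)&(0,0)&(1,1)&(2,2),\ (2,3)&(3,4)\\
 (1,1)&(0,0)&(1,1)&(2,2)&(3,3)\\
 (3)&(0,0)&&&(3,1)
\end{array}
\end{equation}
Let $q(s)$ be a polynomial with real zeros that clears the poles of all the products of Tate integrals involved. Then $qA^\be_{m,j}$ and $qR^\be$ are entire, and $qR^\be$ is rapidly decreasing, locally uniformly in $s$. In the part $|\Im s|\ge1$ of a vertical strip, $A^\be_{m,j}(u,s)$ is bounded and $R^\be$ is uniformly rapidly decreasing. All constants are controlled by seminorms of $\Phi$.

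Next, bound $|\Phi|$ by a nonnegative Schwartz--Bruhat function and apply Lemma~\ref{lem:epstein} to it, with $d=3$ and $\xi=|\cdot|^{2\sigma}$. For $\sigma>2$ and $g\in\fS$, this gives
\begin{equation}\label{eq:major}
 |\det g|^\sigma\int_{\A^\times/k^\times}|t|^{2\sigma}\sum_{\deg_Xx\ge m}|\Phi(tgx)|\,d^\times t\ll
 \begin{cases}|y|^{3-\sigma},&m=2,\\|y|^{6-3\sigma},&m=3.\end{cases}
\end{equation}
A nonsingular form has $\deg_X\ge2$, and an irreducible form has $\deg_X=3$. For $\sigma>5/2+|\Re\tau|$, we therefore have the absolutely convergent expressions
\begin{equation}\label{eq:ZK}
 Z(s,\Phi,\varphi)=\int_{[G]}K\check\varphi,\qquad Z^\irr(s,\Phi,\varphi)=\int_{[G]}K^\irr\check\varphi.
\end{equation}

\begin{proposition}\label{prop:cancel}
Insert the expansions \eqref{eq:expansion}, divided by $L_\be$, into \eqref{eq:K}. For each pair $(m,j)$ with $m\le1$, the corresponding terms of $K$ sum to zero. For each pair with $m\le2$, the corresponding terms of $K^\irr$ sum to zero.
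\end{proposition}
\begin{proof}
It suffices to treat $\sigma>3$. Since $0\le j\le6$, different pairs then have different real exponents $(3-2m)\sigma+j$. This exponent exceeds $3-\sigma$ if $m\le1$, and exceeds $6-3\sigma$ if $m\le2$. Take $g=ua(\underline\varrho,1)$, let $\varrho\to\infty$, and compare with \eqref{eq:major}.
\end{proof}

\section{The regularized pairing and the common denominator}\label{sec:pairing}

Put
\begin{gather*}
 \lambda_{m,j,\epsilon}=(3-2m)s+j-\tfrac12+\epsilon\tau,\qquad
 \delta_{m,\epsilon}=\delta(\omega^{m-2}\eta_\epsilon),\\
 B^\be_{m,j,\epsilon}(s,\tau)=\int_UA^\be_{m,j}(u,s)c_\epsilon(\tau,u)\,du,
\end{gather*}
and define
\begin{equation}\label{eq:I}
\begin{split}
 I_\be(s,\tau)={}&\int_{\cF_1}K^*_\be\check\varphi
 +\int_{|y|>1}\Bigl(R^\be\check\varphi+\sum_{(m,j)}A^\be_{m,j}\varphi_{\rm n}\Bigr)\\
 &-\frac C2\sum_{(m,j),\epsilon}\delta_{m,\epsilon}\frac{B^\be_{m,j,\epsilon}}{\lambda_{m,j,\epsilon}}.
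\end{split}
\end{equation}
The second integrand is rapidly decreasing. After multiplication by $q(s)$, both integrals and all the $B^\be_{m,j,\epsilon}$ are holomorphic on $\C\times\Omega$. For fixed $\tau$, every Laurent coefficient of $I_\be$ in $s$ is a continuous linear functional of $\Phi$.

Integrating $A^\be_{m,j}\varphi_{\rm c}$ over $1<|y|\le T$ by means of \eqref{eq:coords} and \eqref{eq:ct}, we find
\begin{equation}\label{eq:cutoff}
 \int_{\cF_T}K_\be^*\check\varphi=I_\be+\frac C2\sum_{(m,j),\epsilon}\delta_{m,\epsilon}B^\be_{m,j,\epsilon}\frac{T^{\lambda_{m,j,\epsilon}}}{\lambda_{m,j,\epsilon}}+o(1).
\end{equation}
This holds locally uniformly wherever $q$ and the $\lambda_{m,j,\epsilon}$ are nonzero. At such points, $I_\be$ is the finite part of $K_\be^*\check\varphi$.

\begin{proposition}\label{prop:vertical}
For $\be=\emptyset$, $(2)$ or $(3)$, no line $s=s_0$ is a polar component of $I_\be$. For $\be=(1)$ or $(1,1)$, such a line can be polar only if $\omega=1$ and $s_0\in\{0,1\}$.
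\end{proposition}
\begin{proof}
Fix $s_0$, and let $\tau\in\Omega$ avoid the finitely many values at which some $\lambda_{m,j,\epsilon}(s_0,\tau)$ vanishes. Integrate \eqref{eq:cutoff} against powers of $s-s_0$ over a small circle. This shows that each Laurent coefficient of $I_\be$ at $s_0$ is the finite part of $F\check\varphi$, where $F$ is the corresponding Laurent coefficient of $K^*_\be$. So only the poles of $K_\be^*$ matter.

These are given by \eqref{eq:factor} and \eqref{eq:tate-res}. The function $\Psi_\be$ vanishes when $\ell_i=0$, so the variable $\ell_i$ contributes a pole only at $s=1/e_i$, and only if $\omega^{e_i}=1$. The variable $f$ contributes poles only at $s=0$ and $s=(d+1)/2$, and only if $\omega=1$. Outside the cases excepted in the statement, every pole is therefore simple. Its residue $F$ is a quasi-character of $\det g$, multiplied by a constant or by an Epstein integral of degree one taken at a point of holomorphy. We must show that $F\check\varphi$ has finite part zero.

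If $\varphi$ is cuspidal, this is its orthogonality to characters and to Eisenstein series. Let $\varphi=E_\tau$. By Lemma~\ref{lem:epstein}, $F$ has moderate growth, and for all $y$ its $N$-average is a finite sum of terms $c(u)\theta(y)(\log|y|)^i$, with $\theta$ a quasi-character. Take $\Re\tau$ large and $h(g)=f_\tau(g^{-1})$. Then
\[
 \sum_{\gamma\ne B_k}|h(g\gamma)|\ll|y|^{1/2-\Re\tau}\qquad(|y|>1),
\]
by \eqref{eq:ct} for the spherical Eisenstein series with parameter $\Re\tau$. Lemma~\ref{lem:unfold} applies. Since $h$ is right $N_\A$-invariant, $\int_{|y|\le T}Fh$ is a combination of terms $T^\lambda(\log T)^i$ with $\Re\lambda>0$. The finite part thus vanishes for large $\Re\tau$. Being a Laurent coefficient of \eqref{eq:I}, it is holomorphic on the connected set of $\tau$ under consideration, so it vanishes identically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(i)}]
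By \eqref{eq:ZK} and the uniqueness of finite parts,
\begin{equation}\label{eq:ZI}
 Z(s,\Phi,\varphi)=I_\emptyset-\frac{I_2}{L^\Sigma(4s,\omega^{-2})}
\end{equation}
for large $\sigma$, and this formula continues $Z$. Hence $\cL Z=\cL I_\emptyset-(4s-1)^{\delta(\omega^2)}I_2$. By \eqref{eq:I} and Proposition~\ref{prop:vertical}, this function has at most simple poles, along the lines $\lambda_{m,j,\epsilon}=0$ with $\delta_{m,\epsilon}=1$. The terms with $m\le1$ cancel by Proposition~\ref{prop:cancel}. The remaining pairs $(2,3)$, $(2,1)$, $(3,6)$, $(3,2)$ give, in this order, the four linear factors in \eqref{eq:D}. So $Z^*$ has empty polar divisor on $\C\times\Omega$, and is holomorphic there.

Fix $\tau$ and a vertical strip. By \eqref{eq:I}, $I_\emptyset$ and $I_2$ are bounded in the strip for large $|\Im s|$. Hence $Z^*\ll_\Phi(1+|s|)^M$, with $M$ independent of $\Phi$. Replacing $\Phi(x)$ by $\frac d{dz}\Phi(\underline zx)|_{z=1}$ multiplies $Z$ by $-2s$. Iterating this gives rapid decay.
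\end{proof}

For a cusp form the last sum in \eqref{eq:I} is absent, so \eqref{eq:ZI} shows that $\cL Z$ is entire. This is the first assertion of Theorem~\ref{thm:cusp}. In the same way,
\begin{equation}\label{eq:Zirr}
 Z^\irr=I_\emptyset-\frac{I_1}{L^\Sigma(2s,\omega^{-1})}+\frac{I_{1,1}}{3L^\Sigma(2s,\omega^{-1})^2}-\frac{I_3}{3L^\Sigma(6s,\omega^{-3})}.
\end{equation}
By Proposition~\ref{prop:cancel}, only the pairs $(3,6)$, $(3,4)$, $(3,3)$, $(3,1)$ survive here. They give the lines (a) of Theorem~\ref{thm:irr}, and Proposition~\ref{prop:vertical} confines all other poles to the lines (b). This proves Theorem~\ref{thm:irr}, except for the occurrence of the poles (a).

\section{The singular term and Whittaker functions}\label{sec:whittaker}

Put $x_0=XY^2$. Its stabilizer in $G$ is $\{a(t,1)\}$. For large $\sigma$, define
\[
 H(s)=\int_{G_\Sigma}|\det g|^s\,\Phi_\Sigma(gx_0)\,W_\Sigma(g^{-1})\,dg,
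\]
where the factor $1/2$ in $dg$ is assigned to $G_\Sigma$. For a cusp form, put
\[
 Q^\Sigma(s)=L^\Sigma(3s-\tfrac12,\pi\otimes\omega^{-2})\,L^\Sigma(s+\tfrac12,\pi\otimes\omega^{-1}).
\]
For $E_\tau$, the same expression with $L(w,\pi)=\prod_\epsilon L(w+\epsilon\tau,\eta_\epsilon)$ is \eqref{eq:Q}.

\begin{proposition}\label{prop:euler}
For large $\sigma$, one has $I_2=Q^\Sigma H$.
\end{proposition}
\begin{proof}
Let $h$ be the part of $K_\emptyset$ coming from the forms with $\deg_X\le1$, which are the nonzero forms divisible by $Y^2$. A nonzero singular cubic has exactly one repeated linear factor, so $K_2=Ph$. The first bound in \eqref{eq:major} allows us to apply Lemma~\ref{lem:unfold} with $F=\check\varphi$.

By Lemma~\ref{lem:epstein}, the $N$-average of $h$ is $A^\emptyset_{0,0}+A^\emptyset_{1,1}$. Applying that lemma to a majorant of $\Phi$ shows that the $N$-average of $|h|$ is $O(|y|^{3\sigma}+|y|^{\sigma+1})$ for all $y$. Hence $\int_{|y|\le T}h\varphi_{\rm c}$ converges absolutely and is a combination of powers $T^\lambda$ with $\Re\lambda>0$. Also $h\varphi_{\rm n}$ is integrable over all $y$. The finite part of $K_2\check\varphi$ is therefore $\int h\varphi_{\rm n}$.

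The forms with $\deg_X=0$ give an $N_\A$-invariant function, which contributes zero. The forms with $\deg_X=1$ make up the orbit $B_kx_0$, and \eqref{eq:fourier} is a sum over the stabilizer of $x_0$. Unfolding both sums gives
\[
 \frac{I_2}{L^\Sigma(4s,\omega^{-2})}=\int_{G_\A}|\det g|^s\Phi(gx_0)W(g^{-1})\,dg.
\]
With $g=un(b/z)a(tz,z)$, where $b\in\A$ and $t,z\in\A^\times$, the right side is
\[
 \frac12\int\Phi\bigl(u(zXY^2+bY^3)\bigr)\psi(bt/z)\,W(a(1,t)u^{-1})\,
 \frac{|t|^s|z|^{2s-1}}{\omega(tz)}\,db\,d^\times t\,d^\times z\,du.
\]
By \eqref{eq:Wconv} this converges absolutely for large $\sigma$, which justifies the unfolding.

Let $v\notin\Sigma$, with Satake parameters $\alpha,\beta$. The spherical Whittaker function takes the value $q_v^{-i/2}b_i$ at $a(1,\varpi_v^i)$, where $\sum_{i\ge0}b_i\mathsf x^i=(1-\alpha\mathsf x)^{-1}(1-\beta\mathsf x)^{-1}$. The local integral is supported where $z$ and $t/z$ are integral. Put $\mathsf x=(\alpha\beta)^{-2}q_v^{1/2-3s}$ and $\mathsf y=(\alpha\beta)^{-1}q_v^{-1/2-s}$. As in \cite[Proposition~7.9]{LT2}, the local integral equals
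\[
 \sum_{i,i'\ge0}b_{i+i'}\mathsf x^i\mathsf y^{i'}=
 \frac{1-\alpha\beta\mathsf x\mathsf y}{(1-\alpha\mathsf x)(1-\beta\mathsf x)(1-\alpha\mathsf y)(1-\beta\mathsf y)}.
\]
Since $\alpha\beta=\omega_v(\varpi_v)$, this is the factor at $v$ of $Q^\Sigma/L^\Sigma(4s,\omega^{-2})$.
\end{proof}

The next lemma shows that $H$ cannot cancel a given pole for every test function.

\begin{lemma}\label{lem:local}
Suppose that $W_\Sigma\ne0$. There is a test function $\Phi_{\rm f}$ at the finite places of $\Sigma$ with the following property. For every $s_0\in\C$ there is an archimedean test function $\Phi_\infty$ such that, for $\Phi_\Sigma=\Phi_\infty\otimes\Phi_{\rm f}$, the function $H$ continues holomorphically to $\sigma>\Re s_0-1$ and $H(s_0)\ne0$.
\end{lemma}
\begin{proof}
Put $k_\Sigma=\prod_{v\in\Sigma}k_v$, and choose $g_0\in G_\Sigma$ with $W_\Sigma(g_0^{-1})\ne0$. At each place, the orbit of $x_0$ is the smooth locus of $S$, so it is a locally closed submanifold of $V$. The map
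\[
 (b,c,z)\longmapsto g_0n^+(b)n(c)(zx_0)
\]
identifies $k_\Sigma^2\times k_\Sigma^\times$ with an open subset of $G_\Sigma x_0$. Thus any smooth compactly supported function $p_1(b)p_2(c)p_3(z)$, extended by zero to the orbit, is the restriction of some $\Phi_\Sigma\in C_c^\infty(V(k_\Sigma))$. We take each $p_i$ to be the product of an infinite and a finite factor, and make the two extensions separately.

In the coordinates $g=g_0n^+(b)n(c)a(tz,z)$, Haar measure is a constant multiple of $db\,dc\,d^\times t\,d^\times z$. Up to a nonzero constant,
\begin{equation}\label{eq:Hlocal}
 H(s)=|\det g_0|^s\int_{k_\Sigma^\times}p_3(z)\chi(z)\,d^\times z
 \int_{k_\Sigma^\times}\widehat p_2(t)\,w(t)\,\omega(t)^{-1}|t|^s\,d^\times t,
\end{equation}
where
\[
 \widehat p_2(t)=\int p_2(c)\psi(ct)\,dc,\qquad
 w(t)=\int p_1(b)\,W_\Sigma\bigl(a(1,t)n^+(-b)g_0^{-1}\bigr)\,db.
\]
Fix $p_1$ concentrated near $0$, so that $w(1)\ne0$. At the finite places, both $w$ and $\omega$ are invariant under some compact open group of units. Take its characteristic function as the finite factor of both $\widehat p_2$ and $p_3$. This fixes $\Phi_{\rm f}$ and reduces \eqref{eq:Hlocal} to integrals over $k_\infty^\times$.

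Given $s_0$, choose the infinite factor of $p_3$ so that the first integral, which is entire, is nonzero at $s_0$. Take the infinite factor of $p_2$ to be $\prod_{v\mid\infty}\Delta_v^Mp$, where $\Delta_v$ is the Laplacian on $k_v$ and $p\in C_c^\infty(k_\infty)$. Its Fourier transform is a nonzero multiple of $\widehat p(t)\prod_v\|t_v\|^{2M}$. By moderate growth, $w(t)\ll\prod_v(\|t_v\|+\|t_v\|^{-1})^{M_0}$ for some $M_0$. For large $M$, the second integral therefore converges absolutely and locally uniformly in $\sigma>\Re s_0-1$. At $s_0$ it is a nonzero multiple of the pairing of $\widehat p$ with
\[
 w(t)\,\omega(t)^{-1}|t|^{s_0-1}\prod_{v\mid\infty}\|t_v\|^{2M},
\]
which is a nonzero tempered distribution on $k_\infty$. The functions $\widehat p$ are dense in the Schwartz space, so the pairing is nonzero for some $p$.
\end{proof}

In the opposite direction, the poles of $H$ are controlled by the local $L$-factors.

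\begin{proposition}\label{prop:complete}
For $\varphi=E_\tau$, the quotient $I_2/Q$ is holomorphic on $\C\times\Omega$.
\end{proposition}
\begin{proof}
We compare divisors. By Proposition~\ref{prop:vertical}, $I_2$ has at most simple poles, along the lines $\lambda_{m,j,\epsilon}=0$ with $\delta_{m,\epsilon}=1$ and $(m,j)$ in the second row of \eqref{eq:table}. Since $\eta_+\eta_-=\omega$, these are exactly the polar lines of $Q$. The pairs $(0,0)$ and $(1,1)$ correspond to the poles of the completed $L$-functions at $0$, and $(3,2)$ and $(2,1)$ to the poles at $1$.

The zeros of $Q$ lie on the lines $3s-\frac12-\epsilon\tau=\rho$ and $s+\frac12-\epsilon\tau=\rho$, with $0<\Re\rho<1$. Along these lines $Q^\Sigma$ vanishes to the same order as $Q$. By \cite[Proposition~7.9]{LT2}, for each regular $\tau$ the function $H$ is holomorphic in
\[
 \sigma>\max\{(\tfrac12+|\Re\tau|)/3,\ |\Re\tau|-\tfrac12\}.
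\]
A line of the first kind meets this open region where $\Re\tau=0$, and a line of the second kind meets it where $\epsilon\Re\tau>1$. So $I_2=Q^\Sigma H$ vanishes to at least the order of $Q$ along an open piece of each line, and hence along the whole line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iii)}]
By Proposition~\ref{prop:vertical} and the first row of \eqref{eq:table}, $I_\emptyset$ is holomorphic away from the points \eqref{eq:eight}. By \eqref{eq:ZI}, $Z$ and $-I_2/L^\Sigma(4s,\omega^{-2})$ have the same principal part at $s_0$. The lower bound follows from Proposition~\ref{prop:euler} and Lemma~\ref{lem:local}, and the upper bound from Proposition~\ref{prop:complete}.
\end{proof}

\section{Existence of the poles}\label{sec:existence}

The test functions in $\cS_\Sigma$ with a fixed support and level at the finite places form a Fr\'echet space. By Baire's theorem, for any countable family of nonzero continuous linear functionals on it, there is a vector on which none of them vanishes. We apply this to Laurent coefficients of $Z$. Since $\Phi_{\rm f}$ in Lemma~\ref{lem:local} does not depend on $s_0$, a single $\Phi$ realizes all the poles supplied by that lemma. Enlarging the space allows finitely many further conditions.

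\subsection{The moving poles}

\begin{lemma}\label{lem:moving}
Let $(m,j)$ occur in row $\be$ of \eqref{eq:table}, with either $m=3$, or $m=2$ and $\be\in\{\emptyset,(2)\}$. Suppose that $\delta_{m,\epsilon}=1$, and let $s=s(\tau)$ solve $\lambda_{m,j,\epsilon}=0$. For every $\tau$ outside a countable set, there is a $\Phi\in\cS_\Sigma$ with $B^\be_{m,j,\epsilon}(s(\tau),\tau)\ne0$.
\end{lemma}
\begin{proof}
Such a pair comes from a single product $T_{m_1}\otimes\dots\otimes T_{m_r}\otimes T_{m'}$. For large real $s$, the number $A^\be_{m,j}(1,s)$ is therefore a nonzero Euler product times an integral of
\[
 \kappa(\ell_1)\cdots\kappa(\ell_r)\,\Phi_\Sigma(x)\,\omega(t)^{-1}
\]
against a positive measure. The integral runs over the tuples $(\ell_1,\dots,\ell_r,f)$ with $X$-degrees $m_1,\dots,m_r,m'$. Here $x=\ell_1^{e_1}\cdots\ell_r^{e_r}f$, and $t$ is the coefficient of $X^mY^{3-m}$ in $x$. Take $\Phi_\Sigma\ge0$, positive at $X^mY^{3-m}$ and supported close to that form. Then the integral has positive real part. For this $\Phi$, the meromorphic function $A^\be_{m,j}(1,s)$ is finite and nonzero outside a countable set.

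Replacing $\Phi(x)$ by $\Phi(g_0x)$, with $g_0\in G_\Sigma$, replaces $K^*_\be(g,s)$ by $|\det g_0|^{-s}K^*_\be(g_0g,s)$. The terms of \eqref{eq:expansion} are determined by the asymptotics of $K_\be^*$ when $\sigma>3$, so they transform in the same way. Hence, for $s$ outside a countable set, the functions $A^\be_{m,j}(\cdot,s)$ on $G_\Sigma$ form a nonzero invariant subspace of a principal series as $\Phi$ varies.

At $s=s(\tau)$, these functions transform under $a(y,1)$ by $(\omega\eta_\epsilon^{-1})(y)|y|^{1/2-\epsilon\tau}$. By \eqref{eq:ct}, $c_\epsilon(\tau,\cdot)$ lies in the contragredient principal series, and $B^\be_{m,j,\epsilon}$ is the standard pairing of the two. For $\tau$ outside a countable set, these representations are irreducible \cite[\S\S3, 5, 6]{JL} and $c_\epsilon(\tau,\cdot)\ne0$. The invariant subspace is then dense, so $c_\epsilon$ does not annihilate it.
\end{proof}

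Outside a countable set of $\tau$, the residue of \eqref{eq:Zirr} on a line of type (a) is a nonzero multiple of a single $B^\be_{3,j,\epsilon}$. Lemma~\ref{lem:moving} thus completes the proof of Theorem~\ref{thm:irr}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(ii)}]
We exclude the following countable sets of $\tau$:
\begin{enumerate}[(1)]
\item the points outside $\Omega$, the points $0$ and $-1/2$, and the exceptional sets of Lemma~\ref{lem:moving};
\item those at which two of the lines $\lambda_{m,j,\epsilon}=0$ meet, or one of them meets a zero of $(4s-1)q(s)\cL(s)$;
\item those at which a factor of \eqref{eq:Q} has a zero or a pole at some zero of $\cL$.
\end{enumerate}
Fix any other $\tau$. At a zero of $D(\cdot,\tau)$, the residue of \eqref{eq:ZI} is a nonzero multiple of a single $B^\be_{m,j,\epsilon}$, so $Z^*$ is nonzero there for some $\Phi$. At a zero $s_0$ of $\cL$, the function $I_\emptyset$ is holomorphic, and for the test function of Lemma~\ref{lem:local},
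\[
 Z^*(s_0,\tau)=-D(s_0,\tau)(4s_0-1)^{\delta(\omega^2)}Q^\Sigma(s_0,\tau)H(s_0)\ne0.
\]
Baire's theorem gives one $\Phi$ for all these points. Every component of the divisor of $D\cL$ passes through one of them, so $Z^*$ vanishes identically on no component.
\end{proof}

\subsection{Poles at a fixed parameter}
For an individual $\tau$, a zero of the numerator may cancel a zero of the denominator. We show that a positive proportion of the poles survive. A plain count does not suffice, since the numerator has twice as many zeros. We use their horizontal symmetry instead.

\begin{lemma}\label{lem:zeros}
For every $\tau\in\C$, the quotient $Q^\Sigma(s,\tau)/L^\Sigma(4s,\omega^{-2})$ has $\gg T\log T$ poles, counted with multiplicity, in $0<\sigma<1/4$, $|\Im s|\le T$. In the cuspidal case the same holds in $0<\sigma\le1/8$.
\end{lemma}
\begin{proof}
Put $\mathcal N=(n/\pi)T\log T$. The zeros of the completed $L$-function of a unitary Hecke character lie in $0<\Re w<1$ and are symmetric under $w\mapsto1-\overline w$. There are $(1+o(1))\mathcal N$ of them with $|\Im w|\le T$ \cite[Chapter~5]{IK}. Omitting the factors at $\Sigma$ adds $O(T)$ zeros in any vertical strip.

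Put $\gamma=|\Re\tau|$. Call the denominator $L_0$ and the four factors of the numerator $L_1,\dots,L_4$. As a function of $s$, the factor $L_i$ has $(n_i+o(1))\mathcal N$ nontrivial zeros with $|\Im s|\le T$. They lie in $|\sigma-\sigma_i|<1/(2n_i)$ and are symmetric about $\sigma=\sigma_i$, where
\[
 (n_i)=(4,3,3,1,1),\qquad
 (\sigma_i)=\Bigl(\frac18,\ \frac{1-\gamma}3,\ \frac{1+\gamma}3,\ -\gamma,\ \gamma\Bigr).
\]
Let $\mu\colon\R\to[0,1]$ vanish outside $(0,1/4)$, and count each zero with weight $\mu(\sigma)$. By symmetry, the weight for $L_i$ may be replaced by $\frac12(\mu(\sigma)+\mu(2\sigma_i-\sigma))$. The table gives a choice of $\mu$, a lower bound for the weighted count of $L_0$, and upper bounds for the other counts, in units of $\mathcal N$ and up to $o(1)$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|c|c|cccc}
 \gamma&\mu(\sigma)&L_0&L_1&L_2&L_3&L_4\\\hline
 {[0,\frac18]}&\one_{(0,1/8]}&2&0&0&\frac12&1\\
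 {[\frac18,\frac14]}&\frac12\bigl(\one_{(0,1/12]}+\one_{(0,1/6)}\bigr)&2&\frac34&0&\frac12&\frac12\\
 {[\frac14,\frac12)}&(1-\sigma)\one_{(0,1/4)}&\frac72&2+\gamma&0&\frac12&\frac12\\
 {[\frac12,\infty)}&\one_{(0,1/4)}&4&3&0&0&\frac12
\end{array}
\]
An entry $0$ means that the strip of $L_i$ misses the set where $\mu\ne0$. If $\sigma_i\notin(0,1/4)$, at most one zero of each symmetric pair has nonzero weight. This accounts for the entries $\frac12$, except that of $L_4$ in the second row. It also gives the entry $\frac34$, because there $L_1$ has its zeros in $\sigma>1/12$, where $\mu\le\frac12$.

In the second row, $\mu$ is nonincreasing on $(0,\infty)$, and $\mu(\sigma)+\mu(\frac14-\sigma)=1$ on $(0,\frac14)$. This gives the entry for $L_0$ and, since $\sigma_4\ge1/8$, the entry for $L_4$. In the third row, the symmetrized weight is $7/8$ for $L_0$, and at most $\max\{1-\sigma_1,\frac12\}=(2+\gamma)/3$ for $L_1$. The other entries are immediate.

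In every row, the entry for $L_0$ exceeds the sum of the other four. The difference, multiplied by $(1+o(1))\mathcal N$, is a lower bound for the number of poles.

In the cuspidal case take $\mu=\one_{(0,1/8]}$. The nontrivial zeros of $L(3s-\frac12,\pi\otimes\omega^{-2})$ have $\sigma\ge1/6$. Those of $L(s+\frac12,\pi\otimes\omega^{-1})$ number $(2+o(1))\mathcal N$ and are symmetric about $\sigma=0$ \cite[Chapter~5]{IK}. The weighted count is thus at least $2$ for the denominator and at most $1$ for the numerator.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(iv)} and end of the proof of Theorem~\ref{thm:cusp}]
In both cases $W_\Sigma\ne0$. Apply \eqref{eq:ZI}, Proposition~\ref{prop:euler}, Lemma~\ref{lem:local} and Baire's theorem. They give a $\Phi$ such that every pole of $Q^\Sigma/L^\Sigma(4s,\omega^{-2})$, with at most eight exceptions, is a pole of $Z$ of at least the same order. Now use Lemma~\ref{lem:zeros}.
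\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:halfplane}]
For every $\Sigma$, the zeros of $\cL$ in $\sigma>0$ are the points $\rho/4$, where $\rho$ is a nontrivial zero of $L(w,\omega^{-2})$. So Theorem~\ref{thm:main}(i) gives the inequality, and (ii) gives equality outside a countable set. The equivalence follows because $i\R\subset\Omega$ is uncountable. If $\Theta=1/2$, then by (i) all but finitely many of the poles in (iv) lie on $\sigma=1/8$, which proves the last assertion.
\end{proof}

\begin{remark}
The trivial zeros of $\cL$ give poles as well, by Theorem~\ref{thm:main}(ii). Each finite $v\in\Sigma$ at which $\omega^2$ is unramified contributes an arithmetic progression of poles on the imaginary axis. If $\omega^2=1$, the pole at $s=0$ has order $|\Sigma|-1$. So no denominator can work for all of $\cS(V_\A)$ at once.
\end{remark}

\section{Exceptional spectral parameters}\label{sec:exceptional}

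Theorem~\ref{thm:main}(i) needs no modification at regular parameters among $\pm\frac12$, $\pm1$, $\pm\frac32$, which are treated separately in \cite{LT2}. It also controls the residues and derivatives of the Eisenstein family.

\begin{proposition}
Let $\tau_0\in\C$, and write $E_\tau=\sum_{i\ge-r}E^{(i)}(\tau-\tau_0)^i$ with $r\ge0$. For $\Phi\in\cS_\Sigma$ and $i\ge-r$, the function
\[
 D(s,\tau_0)^{i+r+1}\,\cL(s)\,Z(s,\Phi,E^{(i)})
\]
is entire.
\end{proposition}
\begin{proof}
Formula \eqref{eq:ct} and the uniform rapid decay of $\varphi_{\rm n}$ hold near $\tau_0$ for the family $(\tau-\tau_0)^rE_\tau$ \cite[\S3]{LT2}. By \eqref{eq:I}, $(\tau-\tau_0)^rZ^*$ has no polar component $\tau=\tau_0$. It is therefore holomorphic for all $s$ and all $\tau$ near $\tau_0$. For large $\sigma$, Cauchy's formula identifies $\cL(s)Z(s,\Phi,E^{(i)})$ with the Taylor coefficient of order $i+r$ of $(\tau-\tau_0)^rZ^*/D$. That coefficient is an entire function divided by $D(s,\tau_0)^{i+r+1}$.
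\end{proof}

\begin{remark}
The countable set in Theorem~\ref{thm:main}(ii) necessarily contains regular parameters. Let $\rho$ be a nontrivial zero of $L(w,\omega^{-2})$. Let $\rho'$ be a nontrivial zero of $L(w,\eta_2^{-1})$ with $\Re\rho'\le1/2$ and $|\Im\rho'|$ large. Then $\tau=\rho/4+1/2-\rho'$ is nonreal and has positive real part, so it is regular. Since $Q(\rho/4,\tau)=0$, Theorem~\ref{thm:main}(iii) shows that $Z^*(\rho/4,\tau)=0$ for every $\Phi$.

For parameters in this countable set, two questions remain. At the points \eqref{eq:eight} and at the poles of the local factors of $Q$, we obtain bounds for the order of the pole rather than its exact value. Also, if the Riemann hypothesis fails for $L(w,\omega^{-2})$, we do not decide whether such cancellations can make $b(\tau)$ smaller than $\Theta/4$.
\end{remark}

\end{document}
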